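# Frobenius–Schur indicators, source algebras and extended defect groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Frobenius–Schur indicators in a real 2-block of a finite group are determined by its source algebra together with its extended defect group. We prove Sambale's conjectured formula for the indicators in nilpotent blocks. We also prove his conjecture on blocks with one simple module, including its class-by-class and local refinements.

## 1. Introduction

Let $(K,\mathcal O,k)$ be a 2-modular system with $k$ algebraically closed and $K$ large enough. Let $B$ be a real non-principal 2-block of a finite group $N$. Choose $g$ in a real defect class of $B$ and a Sylow 2-subgroup $E$ of $\{n\in N: ngn^{-1}=g^{\pm1}\}$, and put $D=C_E(g)$. Then $D$ is a defect group and $|E:D|=2$. The pair $(D,E)$ is the *defect pair* of Gow and Murray [G, M3]. The basic problem is to compute the Frobenius–Schur indicators $\epsilon(\chi)$, $\chi\in\mathrm{Irr}(B)$, with the help of this pair.

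**Previous results.** Gow [G] treated characters of height zero. Murray determined the indicators when $D$ is cyclic, Klein four or dihedral [M2, M3]. Sambale [S2] completed the dihedral case and treated $D=C_4\times C_4$ and some cases with $D=Q_8$. He conjectured Theorems A and B below. Theorem B was known when $D$ is abelian or dihedral and when $N$ is solvable or quasisimple [S1]. Formula (1.2) was known for nilpotent blocks of these kinds.

**Theorem A.** *Suppose that $B$ has a unique projective indecomposable character $\Phi$. For every 2-element $y\in N$ with $y^2\in Z(N)$,*
$$[\Phi_{C_N(y)},1_{C_N(y)}]=|y^N\cap(E\setminus D)|.\tag{1.1}$$
*In particular,*
$$\epsilon(\Phi)=|\{y\in E\setminus D:y^2=1\}|.\tag{1.2}$$

Formula (1.2) is Conjecture C of [S1]. For involutions, (1.1) is the refined conjecture of [S2, §3]. Applied in centralizers, it is the local formula proposed at the end of [S2, §4].

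**Theorem B** (Conjecture B of [S1]). *If $B$ is nilpotent, there is a height-preserving bijection $\mathrm{Irr}(D)\to\mathrm{Irr}(B)$, $\lambda\mapsto\chi_\lambda$, with*
$$\epsilon(\chi_\lambda)=\frac1{|D|}\sum_{y\in E\setminus D}\lambda(y^2).$$

The next theorem has no hypothesis on the defect group or on the number of simple modules. Write $a\mapsto a^*$ for the linear extension of inversion to a group algebra. Call a source idempotent $j\in B^D$ *adapted* if $xj^*x^{-1}=j$ for $x\in E\setminus D$. We show that adapted source idempotents exist. The *involution module* is the $kN$-permutation module on $\{t\in N:t^2=1\}$.

**Theorem C.** *Let $B,B'$ be real non-principal 2-blocks with defect pairs $(D,E),(D',E')$ and adapted source idempotents $j,j'$. Suppose that an isomorphism $(D,E)\cong(D',E')$ makes $jBj$ and $j'B'j'$ isomorphic as interior $D$-algebras. Then there is a Morita equivalence over $\mathcal O$ between $B$ and $B'$ that preserves all Frobenius–Schur indicators and matches the parts of the involution modules lying in $B$ and $B'$.*

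Both data are needed. The non-principal blocks of $S_3\times C_2$ and $C_3\rtimes C_4$ have the same source algebra but different indicators. The blocks of $A_4\times S_3$ and $A_5\times S_3$ with Klein four defect groups have the same defect pair and fusion system but different indicators.

For Theorem A we need a structure theorem. Zhang and Zhou [ZZ] recently proved that a block with one simple module is Morita equivalent to a block of a solvable group. We need the equivalence to be *basic*, that is, given by a bimodule with endopermutation source.

**Theorem D.** *Every 2-block over $k$ with one simple module is basic Morita equivalent to a block of a solvable group.*

Theorem D, and hence Theorem A in full generality, uses the classification of finite simple groups through [NST] and a result on quasisimple groups in the preprint [ZZ]. Theorems B and C are independent of these. So is Theorem A for nilpotent blocks and for solvable groups.

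Our starting point is Murray's idea of viewing the group algebra as a module for $N\wr C_2$ [M1]. We transport this module along Morita equivalences and recover the involution module from it by Tate cohomology.

## 2. Tools from block theory

Let $R\in\{\mathcal O,k\}$. We use standard facts from [L], including Green's indecomposability theorem. In particular, an indecomposable lattice of odd rank for a 2-group has the whole group as vertex.

Let $b$ be a block idempotent of $RH$ with defect group $D$, and let $(D,e)$ be a maximal Brauer pair. Then $|N_H(D,e):DC_H(D)|$ is odd. The Brauer map induces a surjection
$$\pi_e:(RHb)^D\to k[C_H(D)/Z(D)]\bar e\cong\mathrm{End}_k(S_e).$$
The source idempotents belonging to $e$ are the primitive idempotents $j$ with $\pi_e(j)\ne0$. For these, $\pi_e(j)$ has rank one. Put $A=jRHj$.

A *Dade module* is an indecomposable endopermutation $RD$-lattice $V$ with vertex $D$. It has odd rank. The interior $D$-algebra $A_V=\mathrm{End}_R(V)\otimes A$ has local Brauer quotient $A_V(D)\cong A(D)$. Hence $A_V^D$ has, up to conjugacy, a unique primitive idempotent $f$ with $\mathrm{Br}_D(f)\neq0$, and $\mathrm{Br}_D(1-f)=0$.

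We say that $V$ *links* $A$ to an interior $D$-algebra $C$ if $fA_Vf\cong C$ and $A_VfA_V=A_V$. In this case
$$\mathsf F(U)=f(V\otimes jU)$$
defines a Morita equivalence from $RHb$ to $C$.

We use the following results.

* **(F1)** Basic Morita equivalences are closed under composition. If two blocks with source algebras $A,C$ are basic Morita equivalent, their defect groups can be identified so that the fusion systems agree and a Dade module links $A$ to $C$ ([P3, §7], [L, §9.11]).
* **(F2)** If the block is nilpotent, a Dade module of determinant 1 links $A$ to $RD$ [P1].
* **(F3)** The automorphisms of $A$ fixing $D$ pointwise, modulo conjugation by $(A^D)^\times$, form a finite group of odd order ([P2, 14.9]; see [BKL, Remark 1.2(a)]).
* **(F4)** Let $b$ cover a block $c$ of $X\trianglelefteq H$. Then $b$ is basic Morita equivalent to a block of the stabilizer of $c$ that covers $c$ (Fong–Reynolds).
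* **(F5)** Suppose in addition that $c$ is $H$-stable and nilpotent with defect group $P$. Then $b$ is basic Morita equivalent to a block of a central extension, with kernel of odd order, of a group $L$ satisfying $P\trianglelefteq L$ and $L/P\cong H/X$ ([KP], [L, §8.12]).

## 3. Dualities

A *graded group* is a finite group $G$ with a subgroup $G_0$ of index 2. Put $G_1=G\setminus G_0$, and let $\Omega_G$ be the set of involutions in $G_1$. For a character $\chi$ of $G_0$, put
$$\epsilon_G(\chi)=\frac1{|G_0|}\sum_{y\in G_1}\chi(y^2).$$
For $G=N\times C_2$ this is the usual indicator, and $k\Omega_G$ is the involution module of $N$.

A *duality* on an $R$-algebra $A$ is an $A\otimes A$-lattice $M$ with a linear map $\sigma$ such that
$$\sigma^2=1,\qquad \sigma((a\otimes a')m)=(a'\otimes a)\sigma(m).$$
We abbreviate $(a\otimes1)m$ to $am$. There are two basic examples:

* $RG_1$ is a duality on $RG_0$, with $(a\otimes a')m=ama'^*$ and $\sigma(m)=m^*$.
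* $V\otimes V$ is a duality on $\mathrm{End}_R(V)$, with $\sigma$ the flip.

Tensor products of dualities are dualities. For an idempotent $e\in A$, the lattice $M_e=(e\otimes e)M$ is a duality on $eAe$.

A duality has two invariants. If $R=\mathcal O$ and $U$ is a $K\otimes A$-module, let $\epsilon_M(U)$ be the trace of $\psi\mapsto\mathrm{flip}\circ\psi\circ\sigma$ on $\mathrm{Hom}_{A\otimes A}(M,U\otimes U)$. For either choice of $R$, put $\bar M=k\otimes M$ and
$$T(M)=\bar M^\sigma/(1+\sigma)\bar M,\qquad a\cdot[m]=[(a\otimes a)m].$$
For $\sigma$-fixed $m$ we have $(a\otimes a'+a'\otimes a)m=(1+\sigma)(a\otimes a')m$. So $T(M)$ is a $k\otimes A$-module, with scalars acting through their squares. If $\sigma$ permutes a basis of $\bar M$, the classes of the fixed basis vectors form a basis of $T(M)$.

**Lemma 3.1.**

1. *For $M=RG_1$ we have $T(M)\cong k\Omega_G$ and $\epsilon_M=\epsilon_G$.*
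2. *We have $T(M_e)=eT(M)$. If $AeA$ is a direct factor of $A$ and $U$ belongs to it, then $\epsilon_{M_e}(eU)=\epsilon_M(U)$.*
3. *For $M_V=(V\otimes V)\otimes M$ we have $T(M_V)\cong V\otimes T(M)$ and $\epsilon_{M_V}(V\otimes U)=\epsilon_M(U)$.*

*Proof.* (1) The first isomorphism is $[t]\leftrightarrow t$. If $U$ affords $\chi$, averaging over $G_0\times G_0$ gives
$$\epsilon_M(U)=\frac1{|G_0|^2}\sum_{g,h\in G_0}|\{y\in G_1:gy^{-1}h^{-1}=y\}|\,\chi(gh).$$
Given $g$ and $y$, the condition determines $h$, and then $gh=(gy^{-1})^2$. The sum is therefore $\epsilon_G(\chi)$.

(2) The idempotent $e\otimes e$ commutes with $\sigma$. In the second assertion it induces a Morita equivalence on the relevant direct factor of $A\otimes A$, so it identifies the two Hom spaces equivariantly.

(3) Every $kC_2$-module has a permuted basis. Hence $[w]\otimes[m]\mapsto[w\otimes m]$ is an isomorphism $T(V\otimes V)\otimes T(M)\to T(M_V)$. Also $v\mapsto[v\otimes v]$ is an isomorphism $k\otimes V\to T(V\otimes V)$. Finally, $\psi\mapsto\mathrm{id}\otimes\psi$ identifies the Hom spaces equivariantly. ∎

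From now on $E$ is a graded 2-group, $D=E_0$, and $x\in E_1$ is fixed. Let $M$ be a duality on an interior $D$-algebra $A$. Then $\mathcal W=D\wr C_2$ acts on $M$. It also acts on $E_1$, by $(d,d')y=dyd'^{-1}$ and $\sigma y=y^{-1}$.

An *$E$-structure* on $M$ is a $\mathcal W$-map $E_1\to M$, $y\mapsto m_y$, such that $a\mapsto am_x$ is a bijection $A\to M$. It determines an anti-automorphism $\tau$ of $A$ by $(1\otimes a)m_x=\tau(a)m_x$. From the definitions,
$$\tau(d)=xd^{-1}x^{-1},\qquad \sigma(am_x)=x^{-2}\tau(a)m_x,\qquad \tau^2(a)=x^2ax^{-2}.\tag{3.1}$$
Thus $\tau$ preserves $A^D$ and $\ker\mathrm{Br}_D$, and $\tau^2=1$ on $A^D$.

If $e\in A^D$ is a $\tau$-fixed idempotent, the elements $(e\otimes e)m_y=em_y$ form an $E$-structure on $M_e$. Tensor products of $E$-structures are $E$-structures. We call a Dade module $V$ *$E$-real* if $V\otimes V$ has an $E$-structure. The trivial module is $E$-real.

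## 4. Adapted idempotents

The following lifting lemma is of the kind used in [LM] and [M4].

**Lemma 4.1.** *Let $A$ be an $R$-algebra, finitely generated as an $R$-module, with an anti-automorphism $\tau$ satisfying $\tau^2=1$. Let $\pi:A\to\mathrm{End}_k(S)$ be a surjection with $\tau$-stable kernel. Suppose that $\mathrm{id}_S$ is not of the form $s+\tau(s)$. Then $A$ has a $\tau$-fixed primitive idempotent $j$ with $\pi(j)\ne0$.*

*Proof.* On $\mathrm{End}_k(S)$, the map $\tau$ is the adjoint for a nondegenerate symmetric form. If the form were alternating, the projection $s$ onto a Lagrangian along a complementary Lagrangian would satisfy $s+\tau(s)=\mathrm{id}_S$. So there is an anisotropic line. Let $p$ be the orthogonal projection onto it.

Lift $p$ to a primitive idempotent $i\in A$ and put $a=i\tau(i)$. Then $\tau(a)=a$ and $\pi(a)=p$. The ring $R[a]$ is a product of local rings. Let $j$ be the sum of the identities of the factors in which $a$ is invertible. Then $\tau(j)=j$, $\pi(j)=p$ and $j\in aR[a]\subseteq iA$. Thus $jA$ is a nonzero summand of $iA$, so $j$ is primitive. ∎

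Let $E\le G$ with $E\cap G_0=D$. Then $m_y=y$ is an $E$-structure on $RG_1$, with $\tau(a)=xa^*x^{-1}$. A source idempotent is *adapted* if it is fixed by $\tau$.

**Lemma 4.2.** *Let $b=\tau(b)$ be a block of $RG_0$ with defect group $D$. Suppose that some $g\in C_{G_0}(D)$ inverted by $x$ has nonzero coefficient in the image of $b$ in $kG_0$. Then $b$ has an adapted source idempotent.*

*Proof.* The map $\tau$ fixes $g$ and permutes the blocks $e$ occurring in $\mathrm{Br}_D(b)$. The coefficient of $g$ in $e+\tau(e)$ is zero. Hence some $e=\tau(e)$ has nonzero coefficient at $g$.

Since $e$ is supported on elements of odd order, $\bar e$ has the same coefficient at $gZ(D)$. Therefore $\bar e$ is not of the form $s+\tau(s)$. Apply Lemma 4.1 to $\pi_e$. ∎

**4.3. Ordinary blocks.** Let $N,B,(D,E)$ be as in the introduction, and let $u\in Z(N)$ be a 2-element. Then $u\in D$. Form $G=N\langle z\rangle$, where $z\notin N$ is central and $z^2=u^{-1}$, and put $G_0=N$. Then
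$$\Omega_G=\{yz:y\in N,\ y^2=u\}.$$
Lemma 4.2 applies to the graded subgroup $D\cup(E\setminus D)z$, with $g$ in a real defect class. Thus $B$ has an adapted source idempotent. For $u=1$ we have $G=N\times C_2$, and we identify this subgroup with $E$.

**4.4. The transported duality.** Let $j$ be an adapted source idempotent of a block $b$ of $RG_0$. Put $A=jRG_0j$ and $M=jRG_1j^*$, with $E$-structure $y\mapsto jy$. Suppose that an $E$-real Dade module $V$, with $E$-structure $(w_y)$, links $A$ to $C$.

The duality $M_V$ has the $E$-structure $w_y\otimes jy$. Apply Lemma 4.1 to $A_V^D\to A_V(D)\to k$ to choose $f$ fixed by $\tau$. Then
$$M'=(f\otimes f)M_V$$
is a duality on $C$, with $E$-structure $m_y=(f\otimes f)(w_y\otimes jy)$. Lemma 3.1 gives
$$\epsilon_{M'}(\mathsf FU)=\epsilon_G(U)\quad\text{for $U$ in $b$, when }R=\mathcal O,\tag{4.1}$$
and
$$T(M')=\bigoplus_{\mathcal K}\mathsf F(k\mathcal K),\qquad [m_t]\in\mathsf F(k\mathcal K)\ \text{ for }t\in\mathcal K\cap E.\tag{4.2}$$
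Here $\mathcal K$ runs over the conjugacy classes in $\Omega_G$. The last assertion holds because $[m_t]=f\cdot([w_t]\otimes j\cdot[t])$.

## 5. Proof of Theorem C

Theorem C is the case $R=V=\mathcal O$ of the following result, applied as in 4.3 with $u=1$.

**Theorem 5.1.** *Keep the notation of 4.4. Let $H$ be another graded group containing $E$, with $E\cap H_0=D$. Suppose that $C=iRH_0i$ for an adapted source idempotent $i$ of a block $c$ with defect group $D$. Then the isomorphism $fA_Vf\cong C$ can be chosen so that $M'\cong iRH_1i^*$ as dualities.*

*The resulting Morita equivalence between $b$ and $c$ sends $bk\Omega_G$ to $ck\Omega_H$. If $R=\mathcal O$, it carries $\epsilon_G$ to $\epsilon_H$.*

*Proof.* **Step 1: choosing the isomorphism.** Let $\tau'$ and $\tau_H$ be the anti-automorphisms of $fA_Vf$ and $C$. Consider the interior $D$-algebra isomorphisms $\alpha:C\to fA_Vf$, modulo conjugation by $D$-fixed units. By (F3), this set has odd size. By (3.1), the rule $\alpha\mapsto\tau'\alpha\tau_H^{-1}$ defines an action of $C_2$ on it. So there is a fixed point.

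Identify the two algebras through such an $\alpha$. Then $\tau'(a)=v\tau_H(a)v^{-1}$ for some $v\in(C^D)^\times$. Consequently
$$\kappa:M'\to iRH_1i^*,\qquad am_x\mapsto avx,$$
is an isomorphism of $C\otimes C$-modules. It need not commute with $\sigma$.

**Step 2: averaging.** Put
$$\widehat M=(RH_0i\otimes RH_0i)\otimes_{C\otimes C}M'.$$
This is a duality on $RH_0c$ with $\widehat M_i=M'$. The map $\kappa$ extends to an $H_0\times H_0$-isomorphism $\widehat M\to cRH_1$.

Let $\tilde H$ and $\tilde E$ be the stabilizers of $x$ in $H_0\wr C_2$ and $\mathcal W$. The elements $(h,x^{-1}hx)$, with $h$ in a transversal of $H_0/D$, form a transversal of $\tilde H/\tilde E$. Since $m_x$ is $\tilde E$-fixed, there is an $H_0\wr C_2$-homomorphism
$$\Psi:RH_1\to\widehat M,\qquad x\mapsto\mathrm{Tr}_{\tilde E}^{\tilde H}(m_x).$$
We have $\kappa\Psi(x)=\mathrm{Tr}_D^{H_0}(v)\,x$. So it suffices to show that $\mathrm{Tr}_D^{H_0}(v)$ is a unit of $Z(RH_0c)$. Then $\Psi$ restricts to an isomorphism of dualities $cRH_1\to\widehat M$, and (4.1), (4.2) and Lemma 3.1 give the remaining assertions.

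**Step 3: the trace is a unit.** Let $i$ belong to $(D,e)$, and put $\Gamma=C_{H_0}(D)/Z(D)$. Since $C^D$ is local, $\pi_e(v)$ is a nonzero multiple of the rank one idempotent $\pi_e(i)$. Moreover,
$$\pi_e(\mathrm{Tr}_D^{H_0}v)=\mathrm{Tr}_1^{N_{H_0}(D,e)/D}(\pi_e(v)).$$
The $k\Gamma$-module $S_e$ is simple and projective. Hence $\mathrm{Tr}_1^\Gamma:\mathrm{End}_k(S_e)\to k$ is a nonzero multiple of the matrix trace. The index of $\Gamma$ in $N_{H_0}(D,e)/D$ is odd, so the displayed scalar is nonzero. As $Z(RH_0c)$ is local, the claim follows. ∎

## 6. Reality of the Dade module

Let $L$ be a finite group with a Sylow 2-subgroup $D$, a central subgroup $Z$ of odd order, and a normal 2-subgroup $Q$ such that $C_L(Q)\le QZ$. Let $e_\zeta\in RZ$ be the idempotent of a linear character $\zeta$. We call $C=RLe_\zeta$ a *constrained algebra*. The group $\bar L=L/QZ$ embeds in $\mathrm{Out}(Q)$, and $C$ has rank $|Q||\bar L|$.

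**Proposition 6.1.** *Let $j$ be an adapted source idempotent and $A=jRG_0j$. Suppose that a Dade module $V$ of determinant 1 links $A$ to a constrained algebra $C$, and that $E$ normalizes $Q$. Then $V$ is $E$-real.*

For $R=k$ the determinant condition is automatic.

*Proof.* Put $M=jRG_1j^*$ and $M'=(f\otimes f)M_V$, for any choice of $f$. Let $\tilde E$ be the stabilizer of $x$ in $\mathcal W$. For $P\in\{D,Q\}$, put
$$\tilde P=\tilde E\cap(P\times P)=\{(p,x^{-1}px):p\in P\}.$$
Choose an indecomposable summand $W$ of odd rank of $\mathrm{Res}_{\tilde E}(V\otimes V)$. We will show that $W$ is trivial and is spanned by a nondegenerate tensor.

**Step 1: $\operatorname{rank}M'\le|Q||\bar L|$.** Choose a basis $(v_s)$ of $V$. The element $(\sum_s v_s\otimes v_s)\otimes jx$ freely generates $M_V$ over $A_V\otimes1$. It identifies $M'$ with $fA_V\theta(f)$, where $\theta$ is the anti-automorphism $\text{transpose}\otimes\tau$.

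The Cartan matrix of $A_V$ is symmetric and positive definite. Both $fA_Vf$ and $\theta(f)A_V\theta(f)$ have the rank of $C$. The Cauchy–Schwarz inequality gives the bound.

**Step 2: $RE_1$ is a $\mathcal W$-summand of $M$.** Compose $y\mapsto jy$ with truncation to $E_1$. The composite is left multiplication by the truncation $j_D$ of $j$ to $D$.

In $k$, the augmentation of $j_D$ is the sum of the coefficients of $j$ on $Z(D)$. This is the coefficient of $1$ in $\pi_e(j)$. On the matrix algebra $k[C_{G_0}(D)/Z(D)]\bar e$, the coefficient of $1$ is a nonzero multiple of the trace. Since $\pi_e(j)$ is a rank one idempotent, $j_D$ is a unit.

**Step 3: $I=\mathrm{Ind}_{\tilde E}^{\mathcal W}W$ is a summand of $M'$.** By Green's theorem, $I$ is indecomposable. By Step 2, it is a summand of $M_V$. Its restriction to $D\times D$ has a summand with vertex $\tilde D$, because $W$ has odd rank.

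On the other hand,
$$1-f\otimes f=(1-f)\otimes1+f\otimes(1-f),\qquad \mathrm{Br}_D(1-f)=0.$$
By Rosenberg's lemma and Higman's criterion, every indecomposable $D\times D$-summand of $(1-f\otimes f)M_V$ is projective relative to $P\times D$ or $D\times P$ for some $P<D$. No conjugate of $\tilde D$ lies in such a subgroup. The claim follows from the Krull–Schmidt theorem.

**Step 4: $W$ has rank one.** By Mackey's formula,
$$J=\mathrm{Ind}_{\tilde Q}^{Q\times Q}\mathrm{Res}_{\tilde Q}W$$
is a summand of $\mathrm{Res}_{Q\times Q}M'$. Inducing an indecomposable summand of odd rank of $\mathrm{Res}_{\tilde Q}W$ gives an indecomposable summand $J_1$ of $J$. It has vertex $\tilde Q$ and rank at least $|Q|$.

Since $M'$ is an $L\times L$-module, the conjugate of $J_1$ by $(l,1)$ is also a summand of $\mathrm{Res}_{Q\times Q}M'$, for each $l\in L$. As $l$ runs over a transversal of $\bar L$, these conjugates have pairwise non-conjugate vertices in $Q\times Q$, because $\bar L\le\mathrm{Out}(Q)$.

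By Step 1, $\mathrm{Res}_{Q\times Q}M'$ is exactly their direct sum, and $J_1$ has rank $|Q|$. Only one of these summands is projective relative to $\tilde Q$. Hence $J=J_1$, and $W$ has rank one.

**Step 5: conclusion.** Write $W=Rw$ with $w=\sum w'\otimes w''$. Let $\beta:V\otimes V\to R$ be the coordinate of an $\tilde E$-projection onto $W$. The map
$$v\mapsto\sum\beta(v\otimes w'')\,w'$$
lies in the local ring $\mathrm{End}_{RD}(V)$ and has trace $\beta(w)=1$. It is therefore invertible, so $w$, viewed as a square matrix, is invertible.

The group $\tilde E$ acts on $w$ by a linear character $\mu$. Since $\det V=1$, the action of $\mathcal W$ on $V\otimes V$ preserves determinants. Thus $\mu^{\operatorname{rank}V}=1$, and $\mu=1$ because the rank is odd. Now $x\mapsto w$ extends to an $E$-structure. ∎

**Proof of Theorem B.** Use 4.3 with $u=1$. By (F2), a Dade module $V$ of determinant 1 links $A$ to $\mathcal OD$. By Proposition 6.1 with $L=Q=D$, it is $E$-real.

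The duality $M'$ of 4.4 is free over $\mathcal OD$ on $m_x$. So the $m_y$, $y\in E_1$, form a basis, and $M'\cong\mathcal OE_1$. Let $\chi_\lambda$ correspond to $\lambda$ under $\mathsf F$. Then (4.1) and Lemma 3.1(1) give $\epsilon(\chi_\lambda)=\epsilon_E(\lambda)$. Decomposition numbers are preserved, so $\chi_\lambda(1)=\lambda(1)\chi_1(1)$. Hence heights are preserved. ∎

For example, a nilpotent block with defect pair $(Q_8,Q_8\times C_2)$ has indicator $-1$ on its character of height one. This case was left open in [S2, §5].

We will also need the following fact. Let $R=k$ and let $C$ be constrained. Then $\mathfrak a=J(kQ)C$ is a nilpotent ideal, and $\bar C=C/\mathfrak a$ is a twisted group algebra of $\bar L$.

**Lemma 6.2.** *Let $\phi\in\mathrm{Aut}(Q)$ and $v\in C\setminus\mathfrak a$ satisfy $vq=\phi(q)v$ for all $q\in Q$. Then $\phi$ is induced by some $l\in L$, and the image of $v$ in $\bar C$ is homogeneous of degree $lQZ$.*

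*Proof.* The action $a\mapsto\phi(q)aq^{-1}$ of $Q$ permutes the basis $\{q'le_\zeta\}$, where $q'\in Q$ and $l$ runs over a transversal of $\bar L$. Elements of one orbit are congruent modulo $\mathfrak a$, so orbit sums of length greater than one lie in $\mathfrak a$.

The element $v$ is a linear combination of orbit sums. Hence there are fixed basis elements. They induce $\phi$ on $Q$, and they all have the same degree because $C_L(Q)\le QZ$. ∎

Taking $\phi=1$ shows that $C^Q$ is local. Thus $C$ is a block with defect group $D$ and is its own source algebra.

## 7. Blocks with one simple module

We use two consequences of the classification of finite simple groups. The first is a theorem of Navarro, Späth and Tiep [NST]: *if a twisted group algebra of a finite group over $k$ has a unique simple module, then the group is solvable.* The second is due to Zhang and Zhou and builds on [MNS] and [JZZ].

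**Proposition 7.1.** *Let $X$ be quasisimple. Let $c$ be a 2-block of $X$ with trivial kernel such that $\mathrm{Aut}(X)_c$ is transitive on $\mathrm{IBr}(c)$. Then $X$ is normal in a finite group $Y$ with the following properties.*

1. *$Y/X$ is abelian of odd order, and $Z(X)\le Z(Y)$.*
2. *The block $c$ is $Y$-stable and is covered by a nilpotent block of $Y$.*
3. *There is a homomorphism $\mathrm{Aut}(X)_c\to\mathrm{Aut}(Y)$ that extends each automorphism and sends conjugation by an element of $X$ to conjugation by that element.*

*Proof.* This is alternative (i) of [ZZ, Proposition 3.1]. That proposition covers all primes $p$ and has a second alternative, $p\nmid|\mathrm{Out}(X)_c|$. Its proof resorts to the second alternative only for $p\in\{3,5\}$ and for $X={}^2G_2(q)$. So it remains to treat ${}^2G_2(q)$. We show that $c$ is then nilpotent, so that $Y=X$ works.

By transitivity, $c$ is not principal. The Sylow 2-subgroups of $X$ are self-centralizing and elementary abelian of order 8, so $c$ has defect at most 2. Blocks of defect at most 1 are nilpotent. For a four-subgroup $P$, the centralizer $C_X(P)$ is the direct product of $P$ and a dihedral group of order $(q+1)/2$. On the cyclic subgroup of odd order $(q+1)/4$, the group $N_X(P)$ induces a fixed-point-free group of order 6 [W]. Thus no non-principal block of $C_X(P)$ is $N_X(P)$-stable. A block with defect group $P$ therefore has trivial inertial quotient and is nilpotent. ∎

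The following result implies Theorem D. As in [ZZ], we remove one orbit of components at a time. To do this by basic equivalences, we first enlarge the group, using Fong–Reynolds reduction in reverse. This is a form of the familiar duality for smash products.

**Theorem 7.2.** *A 2-block over $k$ with one simple module is basic Morita equivalent to a constrained algebra $kLe_\zeta$ with $L$ solvable and $Q=O_2(L)$.*

*Proof.* Let $\nu(L)$ be the product of the orders of the nonabelian composition factors of $L$. It does not increase on passing to subgroups. In the given basic Morita class, choose a block $b$ of a group $L$ for which
$$(\nu(L),\,|L:Z|,\,|L|),\qquad Z=O_{2'}(Z(L)),$$
is lexicographically minimal.

By (F4), every block of a normal subgroup covered by $b$ is $L$-stable. By (F5) applied to $O_{2'}(L)$, we have $O_{2'}(L)=Z$. The character $\zeta$ of $Z$ under $b$ is faithful, since otherwise we could factor out its kernel.

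Suppose that $L$ has no component, and put $Q=O_2(L)$. Then $F^*(L)=Q\times Z$, so $C_L(Q)\le QZ$. Thus $kLe_\zeta$ is constrained and $b=e_\zeta$. By [NST], $L$ is solvable, as required.

Now suppose that $L$ has a component $X$. We derive a contradiction.

**Step 1: the components.** Let $X_1,\dots,X_r$ be the conjugates of $X$. Let $S$ be their product and $c_S$ the block of $S$ covered by $b$. Let $c$ be the block of $X$ covered by $c_S$.

Identify each $X_i$ with $X$ by conjugation in $L$. We obtain an action $L\to\mathrm{Aut}(X)_c\wr\mathfrak S_r$ on $X^r$ and an $L$-equivariant surjection $\rho:X^r\to S$ with central kernel. Inflation identifies $\mathrm{IBr}(c_S)$ with $\mathrm{IBr}(c)^r$.

By Clifford's theorem, $L$ is transitive on this set. Applying this to the characters $\psi^{\otimes r}$ shows that $\mathrm{Aut}(X)_c$ is transitive on $\mathrm{IBr}(c)$. The kernel of $c$ is subnormal in $L$ and has odd order. It therefore lies in $Z$, and it is trivial because $\zeta$ is faithful. Choose $Y$ as in Proposition 7.1.

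**Step 2: enlarging $S$.** By 7.1(3), the action of $L$ extends to $Y^r$ and to $\tilde S=Y^r/\ker\rho$. The subgroup $S\le L$ acts on $\tilde S$ by conjugation. So we may form
$$\tilde L=(\tilde S\rtimes L)/\{(s^{-1},s):s\in S\}.$$
In this group, $\tilde S$ is normal, $\tilde L=\tilde SL$ and $\tilde S\cap L=S$.

Since $Y/X$ is abelian, the blocks of $Y$ covering $c$ are twists of one another by linear characters. They are all nilpotent. Nilpotency passes to direct products and central quotients, so every block of $\tilde S$ covering $c_S$ is nilpotent.

**Step 3: enlarging the block.** Identify the coset space $\tilde L/L$ with the abelian group $\Delta=\tilde S/S$ of odd order. Then $\tilde S$ acts on $\Delta$ by translations and $L$ acts by automorphisms. Let $\mu\le k^\times$ have order $|\Delta|$. Let $F$ be the group of functions $\Delta\to\mu$ generated by the constants and the homomorphisms. Put
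$$L^\sharp=F\rtimes\tilde L.$$

Evaluation at $1\in\Delta$ is a linear character $\xi$ of $F$. Its stabilizer is $F\rtimes L$, because $F$ separates points. The map $a\mapsto ae_\xi$ is an isomorphism of interior $L$-algebras $kL\to k[F\rtimes L]e_\xi$. By (F4), $b$ is basic Morita equivalent to a block $b^\sharp$ of $L^\sharp$. The subgroup $S$ is normal in $L^\sharp$, the block $c_S$ is $L^\sharp$-stable, and $b^\sharp$ covers $c_S$.

**Step 4: removing $S$.** We have $[F,\tilde S]\le\mu$, so $\mu\times\tilde S$ is normal in $L^\sharp$. By Step 2, its blocks covered by $b^\sharp$ are nilpotent. Apply (F4) and then (F5). The result is a block of a group $L'$ with
$$\nu(L')\le\nu\big(L^\sharp/(\mu\times\tilde S)\big)=\nu(L/S)<\nu(L).$$
This contradicts minimality. ∎

If the original group is solvable, then $\nu(L)=1$, and neither consequence of the classification is needed.

## 8. Proof of Theorem A

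For a finite group $\Lambda$ and $y\in\Lambda$, let $\mathrm{fix}_\Lambda(y)$ be the number of fixed points of $y$ on the cosets of a Sylow 2-subgroup.

**Lemma 8.1.** *Let $\Lambda$ be a solvable graded group. Let $\bar C=\bigoplus_{g\in\Lambda_0}\bar C_g$ be a twisted group algebra over $k$ with a unique simple module, of dimension $n$. Let $y\in\Lambda_1$ be an involution. Suppose that $\bar C$ has an anti-automorphism $\iota$ with $\iota^2=1$ and $\iota(\bar C_g)=\bar C_{yg^{-1}y}$. Then*
$$|\Lambda|_{2'}=n^2,\qquad \mathrm{fix}_\Lambda(y)=n.$$
*Consequently $|y^\Lambda|=n\,|y^\Lambda\cap P|$ for a Sylow 2-subgroup $P$.*

*Proof.* The consequence follows from the double count
$$|y^\Lambda|\,\mathrm{fix}_\Lambda(y)=|\Lambda:P|\,|y^\Lambda\cap P|.$$
We prove the two equalities by induction, the case $\Lambda_0=1$ being trivial. Let $X\le\Lambda_0$ be a minimal normal subgroup of $\Lambda$, and put $\bar C_X=\bigoplus_{g\in X}\bar C_g$.

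If $X$ is a 2-group, factor out the nilpotent $\iota$-stable ideal $J(\bar C_X)\bar C$. The quotient is a twisted group algebra of $\Lambda_0/X$, and induction applies.

Now let $X$ be abelian of odd order. Write $X=X^+\times X^-$, where $y$ centralizes $X^+$ and inverts $X^-$. Each $y$-stable fibre of $\Lambda/P\to\Lambda/XP$ is a regular $X$-set of odd size. It therefore has a fixed point, and hence exactly $|X^+|$ fixed points. Thus
$$\mathrm{fix}_\Lambda(y)=|X^+|\,\mathrm{fix}_{\Lambda/X}(y).\tag{8.1}$$
Commutators of homogeneous units define an alternating pairing $X\times X\to k^\times$. It is preserved by $\Lambda_0$. It is inverted by $y$, as one sees from the group automorphism $v\mapsto\iota(v)^{-1}$. By minimality of $X$, it is either nondegenerate or trivial.

*Nondegenerate case.* Both $X^+$ and $X^-$ are isotropic, so each has order $|X|^{1/2}$. The algebra $\bar C_X$ is a matrix algebra of degree $|X|^{1/2}$. Its centralizer $C'$ is an $\iota$-stable twisted group algebra of $\Lambda_0/X$, and $\bar C=\bar C_X\otimes C'$. The unique simple $C'$-module has dimension $n/|X|^{1/2}$. Induction and (8.1) give both equalities.

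*Trivial case.* The algebra $\bar C_X$ is commutative, with a set $\mathcal E$ of $|X|$ primitive idempotents. The group $\Lambda$ acts on $\mathcal E$, with $y$ acting through $\iota$. Since $\bar C$ has one simple module, $\Lambda_0$ is transitive.

As $|\mathcal E|$ is odd, $y$ fixes some $e_0$. Identify $\bar C_X$ with $kX$ so that $e_0$ corresponds to the trivial character. Then $\iota(g)=yg^{-1}y$ on $X$. Hence the fixed idempotents correspond to the $|X^-|$ characters trivial on $X^+$.

Let $e$ be one of them, with stabilizer $\Lambda_e$. Then $e\bar Ce$ is an $\iota$-stable twisted group algebra of $(\Lambda_e)_0/X$. Its unique simple module has dimension $n/|X|$. By induction,
$$|\Lambda|_{2'}=|X|^2(n/|X|)^2=n^2.$$
Finally, choose $P\le\Lambda_{e_0}$ and count fixed points in the fibres of $\Lambda/P\to\mathcal E$. Induction and (8.1) for $\Lambda_e$ give
$$\mathrm{fix}_\Lambda(y)=\sum_{e\text{ fixed}}\mathrm{fix}_{\Lambda_e}(y)=|X^-|\,|X^+|\,\frac n{|X|}=n.\qquad∎$$

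**Theorem 8.2.** *Let $G$ be graded, with $E\le G$ and $E\cap G_0=D$. Let $b$ be a block of $kG_0$ with defect group $D$, an adapted source idempotent and a unique simple module. For every conjugacy class $\mathcal K\subseteq\Omega_G$, this module has composition multiplicity $|\mathcal K\cap E|$ in $k\mathcal K$.*

*Proof.* By Theorem 7.2 and (F1), a Dade module $V$ links the source algebra to a constrained algebra $C=kLe_\zeta$, with $L$ solvable and $Q=O_2(L)$. The two blocks have the same fusion system $\mathcal F$. Let $n$ be the dimension of the simple $C$-module. We must show that
$$\dim\mathsf F(k\mathcal K)=n\,|\mathcal K\cap E|.$$

**Step 1: $V$ is $E$-real.** First, $Q=O_2(\mathcal F)$. Indeed, $Q$ is normal in $\mathcal F$. Suppose that $P\ge Q$ is also normal in $\mathcal F$. Every automorphism of $Q$ induced by $L$ lies in $\mathcal F$, and so extends to an $\mathcal F$-automorphism of $P$. Hence $L=N_L(P)C_L(Q)=N_L(P)$, and $P=Q$.

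The map $(P,e_P)\mapsto(xPx^{-1},xe_P^*x^{-1})$ on Brauer pairs of $G_0$ respects inclusion and conjugation. It fixes the maximal pair of the adapted source idempotent. Thus conjugation by $x$ preserves $\mathcal F$ and normalizes $Q$. By Proposition 6.1, $V$ is $E$-real. We now use the duality $M'$ on $C$ from 4.4, with its elements $m_y$ and anti-automorphism $\tau$.

**Step 2: a graded group of units.** Let $\Gamma_0=N_{C^\times}(Q)$. By (3.1), the automorphism $\theta(v)=\tau(v)^{-1}$ of $\Gamma_0$ extends conjugation by $x$ on $D$. It fixes $x^2$, and its square is conjugation by $x^2$. So there is a group
$$\Gamma=\Gamma_0\sqcup\Gamma_0x$$
containing $E$, in which $xvx^{-1}=\theta(v)$.

For $y=vx\in\Gamma_0x$, put $m_y=vm_x$. This agrees with the earlier notation on $E_1$. By the definition of $\tau$ and (3.1),
$$m_{vyv'^{-1}}=(v\otimes v')m_y,\qquad\sigma(m_y)=m_{y^{-1}}\qquad(v,v'\in\Gamma_0,\ y\in\Gamma_0x).\tag{8.2}$$

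Let $U\le\Gamma_0$ consist of the elements inducing inner automorphisms of $Q$. It is normal in $\Gamma$, and $\Gamma_0/U=\bar L$ by Lemma 6.2. Thus $\Lambda=\Gamma/U$ is a finite solvable graded group with Sylow 2-subgroup $\bar E=E/Q$.

Let $y=dx\in E_1$ satisfy $y^2\in Q$. The anti-automorphism $a\mapsto d\tau(a)d^{-1}$ preserves $\mathfrak a$, and its square is conjugation by $y^2$. On $\Gamma_0$ it is $v\mapsto yv^{-1}y^{-1}$. By Lemma 6.2, the induced map on $\bar C$ satisfies the hypotheses of Lemma 8.1. Every class $\mathcal S$ of involutions in $\Lambda_1$ meets $\bar E$, so
$$|\mathcal S|=n\,|\mathcal S\cap\bar E|.\tag{8.3}$$

**Step 3: a basis of $T(M')$.** For each such class $\mathcal S$, choose any $y_{\mathcal S}\in E_1$ whose image lies in $\mathcal S$. Choose a set $\Sigma\subseteq\Gamma_0x$ of representatives for $\Lambda_1$ as follows.

* Represent each $s\in\mathcal S$ by an element $v_sy_{\mathcal S}v_s^{-1}$ with $v_s\in\Gamma_0$.
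* Represent each pair $s\ne s^{-1}$ by a pair of mutually inverse elements.

Since $Q\trianglelefteq\Gamma$ and $y_{\mathcal S}^2\in Q$, the set $Q\Sigma$ is closed under inversion.

By Lemma 6.2, $\Sigma x^{-1}$ maps to a homogeneous basis of $\bar C$. By Nakayama's lemma and a dimension count, $Q\Sigma x^{-1}$ is a basis of $C$. Hence $\{m_y:y\in Q\Sigma\}$ is a basis of $M'$, and $\sigma$ permutes it by (8.2). Its fixed vectors give the following basis of $T(M')$:
$$v_s\cdot[m_t],\qquad s\in\mathcal S,\quad t\in Qy_{\mathcal S},\quad t^2=1,$$
where $\mathcal S$ runs over all classes of involutions in $\Lambda_1$.

By (4.2), the vector $v_s\cdot[m_t]$ lies in the summand $\mathsf F(k\mathcal K)$ for which $t\in\mathcal K$. Therefore
$$\dim\mathsf F(k\mathcal K)=\sum_{\mathcal S}|\mathcal S|\,|\mathcal K\cap Qy_{\mathcal S}|.$$

**Step 4: averaging.** This identity holds for every choice of the cosets $Qy_{\mathcal S}\in\mathcal S\cap\bar E$. Averaging over these choices and using (8.3), we obtain
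$$\dim\mathsf F(k\mathcal K)=\sum_{\mathcal S}\frac{|\mathcal S|}{|\mathcal S\cap\bar E|}\sum_{Qy\in\mathcal S\cap\bar E}|\mathcal K\cap Qy|=n\,|\mathcal K\cap E|.\qquad∎$$

**Proof of Theorem A.** Use 4.3 with $u=y^2$, and apply Theorem 8.2 to $\mathcal K=y^Nz$. As an $N$-set, $\mathcal K\cong N/C_N(y)$. So the multiplicity of the simple module of $B$ in $k\mathcal K$ is $[\Phi_{C_N(y)},1_{C_N(y)}]$. The class $\mathcal K$ meets $D\cup(E\setminus D)z$ in $|y^N\cap(E\setminus D)|$ elements. This proves (1.1).

By [M2, Lemma 2.6], $\epsilon(\Phi)$ is the multiplicity of this simple module in the involution module. Summing (1.1) over the classes with $y^2=1$ gives (1.2). ∎
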